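\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the ratio and zero asymptotics of multiple Charlier polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ndayiragije and Van Assche found the ratio asymptotics and the limiting zero distribution of multiple Charlier polynomials, both for fixed parameters and for one parameter growing with the degree. We prove all these results by one short argument. On the negative axis the ratio of two neighbors is, up to a sign and a shift, the mean of an explicit probability density, and two applications of Jensen's inequality locate this mean. The density of the zeros is then read off from the argument of the limit function. Neither the nearest neighbor recurrence nor interlacing is used, and any number of the parameters may grow with the degree.
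\end{abstract}

\section{Introduction}

Let $a_1,\ldots,a_r$ be distinct positive numbers, let $\vec n=(n_1,\ldots,n_r)$ be a multi-index, and write $|\vec n|=n_1+\cdots+n_r$. The multiple Charlier polynomial $C_{\vec n}$ \cite{ACV} is monic, has degree $|\vec n|$, and is determined by
\begin{equation} \label{orth}
  \sum_{k=0}^\infty C_{\vec n}(k)\,k^\ell\,\frac{a_j^k}{k!}=0, \qquad 0\le \ell<n_j,\quad 1\le j\le r.
\end{equation}
Its neighbors are the polynomials $C_{\vec n+\vec e_k}$, where $\vec e_1,\ldots,\vec e_r$ are the unit vectors.

Ndayiragije and Van Assche \cite{NVA} studied $C_{\vec n}(Nx)$ with $|\vec n|$ proportional to $N$. They obtained the limit of the ratio of two neighbors and the limiting distribution of the zeros, for fixed parameters \cite[Theorems 3.1 and 4.1]{NVA} and for $a_r$ proportional to $N$ \cite[Theorems 5.1 and 5.2]{NVA}. Their method extends that of Kuijlaars and Van Assche \cite{KVA}. It starts from the nearest neighbor recurrence and an interlacing theorem. For a growing parameter it also needs an iterated estimate which compares ratios at adjacent multi-indices \cite[Lemma 5.1]{NVA}. The zeros are reached by summing along a path of multi-indices, which leads to an induction on $r$ and to a double integral.

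Van Assche \cite{WVA} later proved a general ratio theorem from the recurrence, with limits of the same algebraic form as in Theorem \ref{thm:ratio} below. It assumes that the $r$ diagonal recurrence coefficients have distinct limits, and in \cite[\S 5.4]{WVA} it is applied to multiple Charlier polynomials whose parameters all grow. Castillo and Yakubovich \cite{CY} recently gave elementary proofs, by interlacing and moments, of ratio and zero limits for a different class, the higher order three-term recurrences in one index. Zero distributions can also be obtained from finite free convolution \cite{MMP} or from the growth of coefficients \cite{JKM,WVA26}. With the latter method we share the idea of working on a half-line where no cancellation occurs. The use of probability for the asymptotics of ordinary Charlier polynomials goes back to Maejima and Van Assche \cite{MVA}.

Our proof involves only one polynomial at a time, through the quotient $xC_{\vec n}(x-1)/C_{\vec n}(x)$. In Section 2 we show, starting from \eqref{orth}, that for $x<-1$ this quotient solves an algebraic equation with an error of at most $1$ (Lemma \ref{lem:key}). This inequality is the step that replaces the recurrence method. Sections 3 and 4 deduce the ratio limit and the zero distribution for fixed and growing parameters together. Section 5 solves the quadratic equation that arises when one parameter grows, and recovers the remaining formulas of \cite{NVA}.

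\section{Some properties of the polynomials}

\subsection{An integral formula and the zeros}

No novelty is claimed for the two lemmas in this subsection, and proofs are included for completeness. The raising relation and the location of the zeros are in \cite{ACV}. The integral is classical for $r=1$, and contour integrals for the discrete multiple orthogonal families are given in \cite{BDFMW}.

\begin{lemma}
For $1\le k\le r$ and $x\in\mathbb C$,
\begin{equation} \label{raise}
  C_{\vec n+\vec e_k}(x)=xC_{\vec n}(x-1)-a_kC_{\vec n}(x),
\end{equation}
and for $y>0$,
\begin{equation} \label{gamma}
  C_{\vec n}(-y)=\frac{(-1)^{|\vec n|}}{\Gamma(y)}\int_0^\infty u^{y-1}e^{-u}\prod_{j=1}^r(u+a_j)^{n_j}\,du .
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the linear bijection between polynomials that sends $s^m$ to $x^{\underline m}=x(x-1)\cdots(x-m+1)$. It preserves degrees and leading coefficients. Since $\sum_k k^{\underline m}s^k/k!=s^me^s$, every polynomial $Q$ satisfies
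\[ \sum_{k=0}^\infty (LQ)(k)\,k^\ell\,\frac{s^k}{k!}=\Bigl(s\frac{d}{ds}\Bigr)^{\ell}\bigl(Q(s)e^s\bigr). \]
Thus $LQ$ satisfies \eqref{orth} exactly when $Q$ vanishes to order at least $n_j$ at each $a_j$, and therefore
\[ C_{\vec n}=L\Bigl(\prod_{j=1}^r(s-a_j)^{n_j}\Bigr). \]
The two formulas follow by linearity from
\[ x^{\underline{m+1}}=x\,(x-1)^{\underline m},\qquad
   (-y)^{\underline m}=\frac1{\Gamma(y)}\int_0^\infty(-u)^mu^{y-1}e^{-u}\,du. \qedhere \]
\end{proof}

\begin{lemma} \label{lem:zeros}
The zeros $x_{\vec n,1},\ldots,x_{\vec n,|\vec n|}$ of $C_{\vec n}$ are positive and simple.
\end{lemma}

\begin{proof}
Suppose that $C_{\vec n}$ changes sign at only $d<|\vec n|$ points of $(0,\infty)$. Choose integers $0\le m_j\le n_j$ with sum $d+1$, and a nontrivial real combination $F$ of the $d+1$ functions $x^\ell a_j^x$, $0\le\ell<m_j$, that vanishes at these points. Such a combination has at most $d$ real zeros, counted with multiplicity: divide by one of the exponentials present, differentiate, and use Rolle's theorem and induction on $d$. Hence the $d$ points are simple zeros of $F$ and there are no others. So $C_{\vec n}F$ does not change sign on $[0,\infty)$ and has finitely many zeros. But \eqref{orth} gives $\sum_k C_{\vec n}(k)F(k)/k!=0$, a contradiction.
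\end{proof}

\subsection{An inequality on the negative axis}

\begin{lemma} \label{lem:key}
For $y>1$ the number $m=y\,C_{\vec n}(-y-1)/C_{\vec n}(-y)$ is positive, and
\begin{equation} \label{key}
  y-1\ \le\ m-\sum_{j=1}^r\frac{n_j\,m}{m+a_j}\ \le\ y .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the probability density on $(0,\infty)$ proportional to the integrand in \eqref{gamma}. Since $\Gamma(y+1)=y\Gamma(y)$, the mean of $\rho$ is $m$. Put
\[ \psi(u)=-\frac{\rho'(u)}{\rho(u)}=1-\frac{y-1}{u}-\sum_{j=1}^r\frac{n_j}{u+a_j}. \]
Both $\rho(u)$ and $u\rho(u)$ vanish at $0$ and at $\infty$, so integration by parts gives
\[ \int_0^\infty\psi(u)\rho(u)\,du=0,\qquad \int_0^\infty u\psi(u)\rho(u)\,du=1 . \]
On $(0,\infty)$ the function $\psi$ is concave, while
\[ u\psi(u)=u-(y-1)-\sum_{j=1}^r\frac{n_j\,u}{u+a_j} \]
is convex. Jensen's inequality therefore gives $\psi(m)\ge0$ and $m\psi(m)\le1$. Hence $0\le m\psi(m)\le1$, which is \eqref{key}.
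\end{proof}

\section{Ratio asymptotics}

From now on both the multi-index and the parameters may vary. All limits are taken along an arbitrary sequence of data $(N,\vec n,a_1,\ldots,a_r)$ for which
\begin{equation} \label{regime}
  N\to\infty,\qquad \frac{n_j}{N}\to t_j,\qquad \frac{a_j}{N}\to b_j \qquad (1\le j\le r),
\end{equation}
where $t_j,b_j\in[0,\infty)$ and $t=t_1+\cdots+t_r>0$. The $b_j$ may vanish or coincide. The multi-indices considered in \cite{NVA} are
\begin{equation} \label{ray}
  n_j=\lfloor q_jn\rfloor,\qquad 0<q_j<1,\quad \sum_{j=1}^r q_j=1,\qquad n,N\to\infty,\quad \frac nN\to t>0,
\end{equation}
and for these $t_j=q_jt$. Let $\Omega=\mathbb C\setminus[0,\infty)$, and define the rational function
\[ \varphi(w)=w+\sum_{j=1}^r\frac{t_jw}{w-b_j}=w+t+\sum_{j=1}^r\frac{t_jb_j}{w-b_j}. \]
For $x<0$ the equation $\varphi(w)=x$ has exactly one negative root. Indeed, it can be written as $x/w+\sum_j t_j/(b_j-w)=1$, and the left side increases strictly from $0$ to $\infty$ on $-\infty<w<0$. We call this root $z(x)$.

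\begin{theorem} \label{thm:ratio}
Assume \eqref{regime}. The function $z$ extends analytically to $\Omega$, where it satisfies $\varphi(z(x))=x$. For $1\le k\le r$,
\begin{equation} \label{ratio}
  \lim\frac{C_{\vec n+\vec e_k}(Nx)}{NC_{\vec n}(Nx)}=z(x)-b_k
\end{equation}
uniformly on compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:zeros} the functions
\[ z_N(x)=x\,\frac{C_{\vec n}(Nx-1)}{C_{\vec n}(Nx)},\qquad
   S_N(x)=\sum_{i=1}^{|\vec n|}\frac1{Nx-x_{\vec n,i}} \]
are analytic in $\Omega$. By \eqref{raise} the ratio in \eqref{ratio} equals $z_N(x)-a_k/N$, so we need the limit of $z_N$.

First fix $x<0$. For large $N$ we can apply Lemma \ref{lem:key} with $y=-Nx$ and $m=-Nz_N(x)$. It shows that $z_N(x)<0$ and
\[ x\ \le\ z_N(x)+\sum_{j=1}^r\frac{n_j}{N}\,\frac{z_N(x)}{z_N(x)-a_j/N}\ \le\ x+\frac1N . \]
The sum lies between $0$ and $|\vec n|/N$. Hence $z_N(x)$ is bounded, and each of its limit points $w$ satisfies $w\le x<0$ and $\varphi(w)=x$. Thus $z_N(x)\to z(x)$.

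Now let $x\in\Omega$, and let $\delta(x)$ be its distance to $[0,\infty)$. Each term of $S_N(x)$ has modulus at most $1/(N\delta(x))$, so the $S_N$ are uniformly bounded on compact sets. Since $\log(1-\varepsilon)=-\varepsilon+\mathcal O(|\varepsilon|^2)$ and $|\vec n|=\mathcal O(N)$, we also have
\begin{equation} \label{exp}
  z_N(x)=x\prod_{i=1}^{|\vec n|}\Bigl(1-\frac1{Nx-x_{\vec n,i}}\Bigr)=x\exp\bigl(-S_N(x)+\mathcal O(1/N)\bigr)
\end{equation}
uniformly on compact sets. For $x<0$ the exponent is real, so $S_N(x)\to\log(x/z(x))$. By Vitali's theorem, $S_N$ converges uniformly on compact subsets of $\Omega$ to an analytic function $S$. By \eqref{exp}, $z_N$ converges in the same sense to an analytic extension of $z$, and
\begin{equation} \label{zS}
  z(x)=xe^{-S(x)},\qquad |S(x)|\le \frac{t}{\delta(x)},\qquad x\in\Omega.
\end{equation}
The identity theorem carries $\varphi(z(x))=x$ from the negative axis to $\Omega$.
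\end{proof}

For fixed parameters all $b_j$ are zero and $\varphi(w)=w+t$. The limit in \eqref{ratio} is then $x-t$ for every $k$, which proves \cite[Theorem 3.1]{NVA}.

\section{Asymptotic distribution of the zeros}

We use two standard facts about the Stieltjes transform $G_\nu(x)=\int(x-y)^{-1}\,d\nu(y)$ of a probability measure $\nu$ on $\mathbb R$. The first is the Grommer--Hamburger theorem \cite{GH}: if $G_{\nu_N}\to G$ pointwise for $\operatorname{Im}x>0$, and $xG(x)\to1$ as $x\to i\infty$ along the imaginary axis, then $\nu_N$ converges weakly to a probability measure $\nu$ with $G_\nu=G$. The second is the Stieltjes inversion formula: $\nu$ is the weak limit of $-\pi^{-1}\operatorname{Im}G_\nu(y+i\varepsilon)\,dy$ as $\varepsilon\to0+$.

\begin{theorem} \label{thm:zeros}
Assume \eqref{regime}. The function $z$ maps the upper half-plane into itself, and
\[ \theta(y)=\lim_{\varepsilon\to0+}\arg z(y+i\varepsilon)\in[0,\pi] \]
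exists for almost every $y>0$. If $f$ is bounded and continuous on $[0,\infty)$, then
\begin{equation} \label{zeros}
  \lim\frac1{|\vec n|}\sum_{i=1}^{|\vec n|}f(x_{\vec n,i}/N)=\frac1{\pi t}\int_0^\infty f(y)\,\theta(y)\,dy .
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu_N$ give mass $1/|\vec n|$ to each point $x_{\vec n,i}/N$. Then $G_{\nu_N}=NS_N/|\vec n|\to S/t$. As $x\to i\infty$, \eqref{zS} gives $S(x)\to0$ and $z(x)\to\infty$, so that
\[ x\bigl(1-e^{-S(x)}\bigr)=x-z(x)=\varphi(z(x))-z(x)\to t . \]
Hence $xS(x)\to t$, and $\nu_N$ converges weakly to a probability measure $\nu$ with $G_\nu=S/t$.

For $\operatorname{Im}x>0$ take $\arg x\in(0,\pi)$. By \eqref{zS}, the harmonic function $\arg x-\operatorname{Im}S(x)$ is an argument of $z(x)$. It is never a multiple of $\pi$, because $\varphi$ has real coefficients and $\varphi(z(x))=x$ is not real. It tends to $\pi/2$ as $x\to i\infty$, so all its values lie in $(0,\pi)$. Being bounded, it has boundary values $\theta(y)$ almost everywhere by Fatou's theorem. Therefore
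\[ -\operatorname{Im}S(y+i\varepsilon)=\arg z(y+i\varepsilon)-\arg(y+i\varepsilon) \]
is bounded by $\pi$ in modulus and tends to $\theta(y)$ for almost every $y>0$. For $y<0$ it tends to $0$, since $S(y)$ is real. By the inversion formula and dominated convergence, $\nu$ is the measure with density $\theta/(\pi t)$ on $(0,\infty)$.
\end{proof}

For fixed parameters $z(x)=x-t$, so $\theta=\pi$ on $(0,t)$ and $\theta=0$ on $(t,\infty)$. The right side of \eqref{zeros} is then $t^{-1}\int_0^tf(y)\,dy$, which proves \cite[Theorem 4.1]{NVA}.

\section{One parameter depending on the degree}

Take the multi-indices \eqref{ray} and the parameters $(a_1,\ldots,a_{r-1},Na)$, where $a_1,\ldots,a_{r-1}$ and $a>0$ are fixed. Write $q=q_r$ and
\[ \tau=(1-q)t,\qquad \alpha=\tau+\bigl(\sqrt a-\sqrt{qt}\bigr)^2,\qquad \beta=\tau+\bigl(\sqrt a+\sqrt{qt}\bigr)^2 . \]
Let
\[ R(x)=\sqrt{(x-a-t)^2-4aqt}=\sqrt{(x-\alpha)(x-\beta)} \]
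be the branch that is analytic off $[\alpha,\beta]$ and satisfies $R(x)/x\to1$ at infinity. The next two statements are \cite[Theorems 5.1 and 5.2]{NVA}, with the density made explicit as in the proof given there.

\begin{theorem}
Put $g(x)=\frac12\bigl(x-a-t+R(x)\bigr)$. For the multi-indices and parameters above,
\[ \lim\frac{C_{\vec n+\vec e_k}(Nx)}{NC_{\vec n}(Nx)}=
   \begin{cases} g(x), & k=r,\\[2pt] x-t-aqt/g(x), & 1\le k<r, \end{cases} \]
uniformly on compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
Here $b_r=a$ and the other $b_j$ vanish, so $\varphi(z)=x$ reads
\begin{equation} \label{quad}
  z=x-t-\frac{aqt}{z-a}.
\end{equation}
Thus $z-a=\frac12(x-a-t\pm R(x))$, with one sign on the whole connected set $\Omega$. By \eqref{zS}, $z(x)/x\to1$ as $x\to-\infty$, so the sign is plus and $z-a=g$. Both limits now follow from \eqref{ratio} and \eqref{quad}.
\end{proof}

\begin{theorem}
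Put $\alpha_t=\alpha$ if $a\ge qt$ and $\alpha_t=\tau$ if $a<qt$, so that $(1-q)t\le\alpha_t<\beta$. Then
\[ v(y)=\begin{cases}
   \dfrac1{qt}, & \alpha_t<y<\alpha,\\[10pt]
   \dfrac1{\pi qt}\arccos\dfrac{y+a-t}{2\sqrt{a(y-\tau)}}, & \alpha<y<\beta,
   \end{cases} \]
is a probability density on $[\alpha_t,\beta]$. For the multi-indices and parameters above, and for $f$ bounded and continuous on $[0,\infty)$,
\[ \lim\frac1{|\vec n|}\sum_{i=1}^{|\vec n|}f(x_{\vec n,i}/N)
   =\frac1t\int_0^{(1-q)t}f(y)\,dy+q\int_{\alpha_t}^{\beta}f(y)v(y)\,dy . \]
\end{theorem}

\begin{proof}
We compute $\theta$. The function $z=g+a$ has a boundary value $z(y+i0)$ at every $y>0$. By \eqref{quad} this value is a root of
\[ w^2-(y+a-t)\,w+a(y-\tau)=0, \]
an equation with discriminant $(y-\alpha)(y-\beta)$.

For $y<\tau$ the roots have opposite signs. Since $R(y)<0$, ours is the smaller one, and $\theta(y)=\pi$.

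For $\tau<y<\alpha$ and for $y>\beta$ the roots are real with positive product. So their sum $y+a-t$ does not vanish, and both roots have its sign. On $(\beta,\infty)$ this sign is positive, and $\theta=0$. The interval $(\tau,\alpha)$ is empty if $a=qt$. Otherwise the sign there is that of $\tau+a-t=a-qt$, so $\theta=0$ if $a>qt$ and $\theta=\pi$ if $a<qt$.

For $\alpha<y<\beta$ the roots are complex conjugates, with real part $(y+a-t)/2$ and modulus $\sqrt{a(y-\tau)}$. Hence $\theta(y)=\pi qt\,v(y)$.

Inserting these values in \eqref{zeros} gives the limit, and the choice $f=1$ shows that $v$ has integral $1$.
\end{proof}

\section{Concluding remarks}

The proof is short because the single function $z_N$ has three descriptions. By \eqref{raise} it gives the ratio for each of the $r$ neighbors. By \eqref{gamma} it is a rescaled mean, which Jensen's inequality locates without any comparison between different multi-indices. By \eqref{exp} it determines the Stieltjes transform of the zeros, so that no summation over lower degrees is needed. This last device, in which a unit shift produces the exponential of the Stieltjes transform, is familiar from discrete $\beta$-ensembles \cite{BGG}, and \eqref{zS} is an instance of the classical exponential representation of Nevanlinna functions.

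Theorems \ref{thm:ratio} and \ref{thm:zeros} allow any mixture of fixed and linearly growing parameters. If, for the multi-indices \eqref{ray}, the $b_j$ take $p$ distinct positive values, then $\varphi(z)=x$ is an equation of degree $p+1$, as anticipated in \cite[\S 5]{NVA}. On the other hand, the argument depends on the special form of \eqref{gamma}, and it does not replace the general theorem of \cite{WVA} for other families.

\end{document}
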